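# Coverage of credible intervals in nonlinear inverse problems: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Baek and Papagiannouli [1, Theorem 3.2] states that Bayesian credible intervals for linear functionals have asymptotically correct coverage when the remainder in the likelihood expansion is $o_P(N\epsilon_N^2)$. We show that the theorem is false as stated, so it has no proof at full strength. A quadratic forward map satisfies every hypothesis, yet its coverage tends to zero. We then change the remainder hypothesis and give a short, self-contained proof of all the original conclusions. Finally, we verify the corrected hypothesis for Darcy flow.

## 1. Setting and the original statement

Let $\mathcal Z,\mathcal X\subset\mathbb R^d$ be bounded smooth domains. We observe
$$Y_i=G(\theta_0)(X_i)+\varepsilon_i,\qquad i\le N,$$
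where the $X_i$ are uniform on $\mathcal X$, the $\varepsilon_i$ are standard normal, and all are independent. Unmarked norms and inner products are those of $L^2$, with the uniform probability measure on $\mathcal X$. We assume the following throughout.

- $\Theta\subset L^2(\mathcal Z)$ is a continuously embedded separable Banach space. It carries a centred Gaussian measure $\Pi_0$ with covariance $\mathcal C$ and Cameron–Martin space $\mathcal H\ni\theta_0$.
- The prior $\Pi_N$ is $\Pi_0$ scaled by $\tau_N$, where $N^{-1/2}\ll\tau_N\lesssim1$.
- $G:\Theta\to L^2(\mathcal X)$ is jointly measurable in $(\theta,x)$ and uniformly bounded on the unit ball of $\Theta$. Its linearisation at $\theta_0$ is a bounded linear map $A:\Theta\to C_b(\mathcal X)$.
- The functional $\Psi=\langle\psi,\cdot\rangle$ does not vanish identically on $\mathcal H$.

Put
$$\ell(\theta)=\tfrac12\sum_i(Y_i-G(\theta)(X_i))^2,\qquad \ell^{\rm lin}(g)=-\sum_i\varepsilon_iAg(X_i)+\tfrac N2\|Ag\|^2,$$
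$$F(\theta)=\ell(\theta)-\ell(\theta_0)-\ell^{\rm lin}(\theta-\theta_0).$$
The posterior is $d\mu\propto e^{-\ell}d\Pi_N$, and the linearised posterior is $d\nu\propto e^{-\ell^{\rm lin}(\theta-\theta_0)}d\Pi_N$. Fix $\gamma\in(0,1)$. The credible interval is $I_N=[\bar\Psi-Q_N,\bar\Psi+Q_N]$, where $\bar\Psi=\int\Psi\,d\mu$ and $Q_N$ is the posterior $(1-\gamma)$-quantile of $|\Psi-\bar\Psi|$.

Give $\mathcal H$ the inner product
$$\langle f,g\rangle_N=N\langle Af,Ag\rangle+\tau_N^{-2}\langle f,g\rangle_{\mathcal H}.$$
By the Riesz theorem there are $s_N>0$ and $h=h_N\in\mathcal H$ such that
$$\|h\|_N=1,\qquad \Psi(g)=s_N\langle g,h\rangle_N\quad(g\in\mathcal H).\tag{1}$$
Set $b_N=s_N\tau_N^{-2}\langle\theta_0,h\rangle_{\mathcal H}$. These are the $s_N$ and $b_N$ of [1], whose vector $\bar\psi_N$ equals $s_Nh$.

Write $\tilde H^s=\mathcal C^{s/2}L^2$. The hypotheses of [1, Theorem 3.2], which imply our standing assumptions, are as follows.

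- **(H1)** $\mathcal C$ is injective and $\psi\ne0$. For some $p\in(0,1)$, $\Theta=\tilde H^p$ has full prior measure and embeds in $C(\mathcal Z)$. Also $\theta_0\in\tilde H^\beta$ with $\beta\ge1$.
- **(H2)** $G$ is injective. On bounded subsets of $\Theta$ it is uniformly bounded, and Lipschitz from $L^2$ to $L^2$.
- **(H3)** $G:(\Theta,\|\cdot\|_\infty)\to L^2$ is differentiable everywhere, and $A=DG(\theta_0)$ is bounded from $\Theta$ to $C_b(\mathcal X)$.
- **(H4)** $N^{-1/2}\ll\tau_N\lesssim1$ and $\Pi_N(\|G(\theta)-G(\theta_0)\|\le\epsilon_N)\ge e^{-C_*N\epsilon_N^2}$, where $\epsilon_N\to0$ and $N\epsilon_N^2\gg\log N$.
- **(H5)** There are measurable sets $\Theta_N$ with $\sup_{\Theta_N}|\Psi(\theta-\theta_0)|\to0$ and $P(\mu(\Theta_N^c)\ge e^{-bN\epsilon_N^2})\to0$ for some $b>C_*+2$.
- **(H6)** $\sup_{\Theta_N}|F|=o_P(N\epsilon_N^2)$.
- **(H7)** For some $c>0$ and each $t\in\mathbb R$, $|\nu(\Theta_N-th)/\nu(\Theta_N)-1|<e^{-cN\epsilon_N^2}$ with probability tending to one.
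- **(H8)** $b_N/s_N\to0$.

The complement in (H5) is omitted in the statement in [1] but used in its proofs. Our counterexample covers both readings.

The claimed conclusions are:

- **(C1)** $\liminf P(\Psi(\theta_0)\in I_N)\ge1-\gamma$.
- **(C2)** $P(\Psi(\theta_0)\in I_N)\to1-\gamma$ if $\psi\in\operatorname{ran}A^*$.
- **(C3)** $\mu(\Psi(\theta-\theta_0)\ge M_Ns_N)=o_P(1)$ whenever $M_N\to\infty$.

## 2. Previous work and new results

Knapik, van der Vaart and van Zanten [7] established conservative and exact coverage in linear diagonal models. For nonlinear models, the standard method shifts the parameter inside the posterior Laplace transform. It was developed by Castillo and Rousseau [3], building on [2, 9], and requires both a remainder condition and a ratio condition like (H7).

Monard, Nickl and Paternain [8] applied this method to nonlinear inverse problems in which $A^*Ag=\psi$ has a regular solution. Rømer [10] removed that requirement for priors of growing finite dimension. His Darcy result treats smooth $\psi$, $d\le3$ and prior regularity $\alpha\ge14$. Rosa [11] replaced the Laplace transform by Stein's method in smooth models of growing finite dimension.

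The only argument I know for the statement in Section 1 is the one in [1]. The proof of its Lemma 5.1 ends with the bound
$$\left|\frac{\int_{S-th}e^{-F(\theta+th)}d\nu}{\int_Se^{-F(\theta)}d\nu}-1\right|\le e^{2\sup_S|F|}\left|\frac{\nu(S-th)}{\nu(S)}-1\right|,\qquad S=\Theta_N.$$
This inequality is invalid. If $S$ is the whole space and $F$ is bounded, the right side vanishes while the left side need not. The gap cannot be filled.

**Theorem 1 (counterexample).** *There is a model with $G$ a polynomial map of degree two, and there are two choices of $\psi$, one in $\operatorname{ran}A^*$ and one outside it, such that (H1)–(H8) hold but*
$$P(\Psi(\theta_0)\in I_N)\to0,\qquad \mu\big(\Psi(\theta-\theta_0)\ge s_N\log N\big)\xrightarrow{P}1.$$
*For every $a>0$, the same occurs for a non-polynomial $G$ with $\sup_{\Theta_N}|F|=o_P((N\epsilon_N^2)^a)$.*

Let $\zeta$ be standard normal, and define $z_\gamma$ by $P(|\zeta|\le z_\gamma)=1-\gamma$. Put $\sigma_N=\sqrt N\|Ah\|$, so that $\sigma_N\le1$ by (1).

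**Theorem 2 (corrected theorem).** *Suppose that $\mu(\Theta_N^c)=o_P(N^{-2})$, that $b_N/s_N\to0$, and that one of the following holds:*

- **(a)** *$\sup_{\theta\in\Theta_N}|F(\theta+th)-F(\theta)|=o_P(1)$ for each $t\in\mathbb R$;*
- **(b)** *$\sup_{\Theta_N}|F|=o_P(1)$, and $\nu(\Theta_N-th)/\nu(\Theta_N)\xrightarrow{P}1$ for each $t\in\mathbb R$.*

*Then (C1), (C2) and the two-sided form of (C3) hold. More precisely,*
$$P(\Psi(\theta_0)\in I_N)=P(\sigma_N|\zeta|\le z_\gamma)+o(1).\tag{2}$$

By (b), the original theorem becomes true if $o_P(N\epsilon_N^2)$ is replaced by $o_P(1)$ and nothing else is changed. By Theorem 1, no positive power of $N\epsilon_N^2$ suffices.

Version (a) allows $F$ itself to diverge, as [1] intended. Increment conditions of this kind come from [3]. What is new is that no ratio condition or shift stability of $\Theta_N$ has to be assumed: it follows from one use of Cauchy–Schwarz. The proof also avoids the prior-mass condition, spectral calculus, Lindeberg theorem, lower bound on $\sigma_N$ and Skorokhod construction used in [1].

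Theorem 3 in Section 5 verifies (a) for Darcy flow.

## 3. Proof of Theorem 2

We use three textbook facts about a centred Gaussian measure on a separable Banach space [5, Section 2.6]: the Cameron–Martin formula, the positivity of the mass of centred balls, and the compactness of the Cameron–Martin unit ball. Put
$$W=\sum_i\varepsilon_iAh(X_i),\qquad U(\theta)=\frac{\Psi(\theta-\theta_0)+b_N}{s_N}-W.$$
Note that $EW^2=\sigma_N^2\le1$.

**Step 1: an exact shift identity.** The functional $L(g)=\Psi(g)/s_N-N\langle Ag,Ah\rangle$ is continuous on $\Theta$. By (1) it equals $\tau_N^{-2}\langle g,h\rangle_{\mathcal H}$ on $\mathcal H$. By the Cameron–Martin formula, the translate of $\Pi_N$ by $th$ therefore has $\Pi_N$-density $e^{tL(\theta)-t^2L(h)/2}$. Also,
$$\ell(\theta)-\ell(\theta-th)=-tW+tN\langle A(\theta-\theta_0),Ah\rangle-\tfrac12t^2\sigma_N^2+F(\theta)-F(\theta-th).$$
Add the two exponents, using $L(h)+\sigma_N^2=1$ and $L(\theta_0)=b_N/s_N$. For every Borel set $B$ this gives
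$$\mu(B-th)=\int_Be^{tU(\theta)-t^2/2+F(\theta)-F(\theta-th)}\,d\mu(\theta).\tag{3}$$
The same identity holds for $\nu$, with $F=0$.

**Step 2: the Gaussian limit.** We claim that, for each $t$,
$$\int_{\Theta_N}e^{tU-t^2/2}d\mu\xrightarrow{P}1.\tag{4}$$
Under (b), identity (3) for $\nu$ shows that the integral equals $e^{o_P(1)}\mu(\Theta_N)\,\nu(\Theta_N-th)/\nu(\Theta_N)$, which gives (4).

Under (a), identity (3) shows that the integral equals $e^{o_P(1)}\mu(\Theta_N-th)$. Let $B=\Theta_N\setminus(\Theta_N-th)$, so that $B+th\subset\Theta_N^c$. By Cauchy–Schwarz and (3) at $\pm t$,
$$\mu(B)^2\le\int_Be^{tU}d\mu\int_Be^{-tU}d\mu\le e^{t^2+o_P(1)}\mu(B-th)\,\mu(B+th)=o_P(1).$$
Hence $\mu(\Theta_N-th)\ge\mu(\Theta_N)-\mu(B)\xrightarrow{P}1$, which again gives (4).

Every subsequence has a further subsequence along which (4) holds almost surely for all rational $t$. Convergence of these Laplace transforms implies weak convergence and uniform integrability. So, in probability, the posterior law of $U$ converges weakly to $N(0,1)$ and $\int_{\Theta_N}U\,d\mu\to0$.

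**Step 3: the posterior mean.** The unit ball of $\Theta$ has prior mass bounded below, and on it $\ell\le\sum_i(Y_i^2+C)=O_P(N)$. Since $\ell\ge0$ everywhere, $d\mu/d\Pi_N\le e^{O_P(N)}$ uniformly.

Under $\Pi_N$, the variable $\Psi(\theta-\theta_0)$ is normal with bounded mean and variance. For small $c>0$, Jensen's inequality therefore gives
$$c\int\Psi(\theta-\theta_0)^2d\mu\le\log\int e^{c\Psi(\theta-\theta_0)^2}d\mu\le O_P(N).$$
For a fixed $g\in\mathcal H$ with $\Psi(g)>0$, (1) gives $s_N\ge\Psi(g)/\|g\|_N\gtrsim N^{-1/2}$. Hence $\int U^2d\mu=O_P(N^2)$, and Cauchy–Schwarz yields $\int_{\Theta_N^c}|U|\,d\mu=o_P(1)$.

Thus $\int U\,d\mu=o_P(1)$. Together with Step 2, this shows
$$\frac{\bar\Psi-\Psi(\theta_0)}{s_N}=W+o_P(1),\qquad \frac{Q_N}{s_N}=z_\gamma+o_P(1).\tag{5}$$
The two-sided form of (C3) follows because $\Psi(\theta-\theta_0)/s_N=U+O_P(1)$.

**Step 4: coverage.** Since $\|h_N\|_{\mathcal H}\le\tau_N\lesssim1$, the sequence $Ah_N$ is relatively compact in $C_b(\mathcal X)$. It tends to zero in $L^2$, so $\|Ah_N\|_\infty\to0$.

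Given the design, $W$ is exactly $N(0,V)$ with $V=\sum_iAh(X_i)^2$. Here $EV=\sigma_N^2$ and $\operatorname{Var}V\le\|Ah\|_\infty^2\to0$. So along any subsequence with $\sigma_N\to\sigma$, $W$ converges in law to $\sigma\zeta$. With (5), this proves (2) and hence (C1).

**Step 5: exactness.** Suppose $\Psi(g)=\langle w,Ag\rangle$ on $\mathcal H$. By projection we may take $w$ in the closure of $A\mathcal H$, and $w\neq0$. For fixed $g\in\mathcal H$ with $Ag\ne0$,
$$\|w\|\sigma_N\ge\sqrt N\,\Psi(h)=\sqrt Ns_N\ge\frac{\sqrt N\,\Psi(g)}{\|g\|_N}\longrightarrow\frac{\langle w,Ag\rangle}{\|Ag\|}.$$
The supremum of the limit over $g$ is $\|w\|$. Thus $\sigma_N\to1$, and (2) gives (C2). ∎

## 4. Proof of Theorem 1

In our model the data determine $\theta_1-\sum_{j\ge2}\theta_j^2$ to accuracy $N^{-1/2}$. Under the posterior, the sum of squares concentrates at a value much larger than $N^{-1/2}$, and this shifts $\theta_1$. Posterior bias of squared norms is a known effect [3]. The construction transfers it to a linear functional.

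All inequalities below are for large $N$.

### The model

Let $\mathcal Z=\mathcal X=(0,1)$, with orthonormal basis $e_1=1$ and $e_j(x)=\sqrt2\cos((j-1)\pi x)$ for $j\ge2$. Write $\theta_j=\langle\theta,e_j\rangle$ for $j\geq1$. Fix $\delta\in(0,\frac12)$ and set
$$\alpha=\tfrac32-\delta,\qquad J=N^{1/(2\alpha+3)},\qquad\text{so that }\sqrt N=J^{3-\delta}.$$
Take
$$\mathcal Ce_j=j^{-2\alpha}e_j,\qquad\tau_N=J^{-1/2},\qquad\Theta=\tilde H^{1/2},\qquad\theta_0=0.$$
Since $\sum j^{-\alpha}<\infty$, the space $\Theta$ has full measure and embeds in $C[0,1]$. Also $b_N=0$. So (H1) and (H8) hold.

Let $\chi$ be either the constant $1$, or a smooth compactly supported function with $0\le\chi\le1$, $|\chi'|\le\frac12$ and $\chi=1$ on $[0,2]$. Define
$$\rho(\theta)=\sum_{j\ge2}\theta_j^2,\qquad q=\rho\,\chi(\theta_1/\rho),\qquad T\theta=\theta-q(\theta)e_1,$$
with $q=0$ when $\rho=0$. Finally, set
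$$Ae_j=j^{-1}e_j,\qquad G=A\circ T.$$
For $\chi\equiv1$, the map $G$ is quadratic.

The map $T$ changes only the first coordinate, with derivative in $[\frac12,\frac32]$. It is therefore bijective and preserves $\rho$. The function $(x,\rho)\mapsto\rho\chi(x/\rho)$ is smooth with bounded gradient on $\{\rho>0\}$. If $\rho(\theta)=0$, then $0\le q(\theta+g)\le\|g\|^2$. Since $A:L^2\to C[0,1]$ is bounded and injective, (H2) and (H3) follow, with remainder $O(\|g\|^2)$ and $DG(0)=A$.

Writing $\eta=T\theta$, we also have
$$|q(\theta)-\rho(\theta)|\le|\eta_1|.\tag{6}$$
Indeed, if $|\eta_1|\le\rho$, the preimage has $\theta_1=\eta_1+\rho$ and $q=\rho$. Otherwise use $0\le q\le\rho$.

We take either $\psi=e_1\in\operatorname{ran}A^*$ or $\psi=\sum_jj^{-3/2}e_j\notin\operatorname{ran}A^*$.

### The linearised posterior

Let $\xi_j=\sum_i\varepsilon_ie_j(X_i)$. Under $\nu$ the coordinates are independent $N(m_j,v_j)$, where
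$$v_j=(Nj^{-2}+Jj^{2\alpha})^{-1}\le\min(j,J)^2/N,\qquad m_j=v_j\xi_j/j.$$
The $m_j$ are centred and uncorrelated, with $Em_j^2\le v_j$. For both choices of $\psi$,
$$s_N^2=\sum_j\psi_j^2v_j\lesssim(\log N)/N.\tag{7}$$

Define a norm $R$ by
$$R(\theta)^2=N\|A\theta\|^2+NJ^{-2}\|\theta\|^2=\sum_jw_j\theta_j^2,\qquad w_j=N(j^{-2}+J^{-2}).$$
Then $w_jv_j\le2\min(1,(J/j)^{2\alpha})$. Consequently $\sum w_jv_j\le C_0J$ for a constant $C_0$, $R(m)^2=O_P(J)$, and $R(h)^2\le2\|h\|_N^2=2$.

Use $R(\theta)^2\le2R(m)^2+2R(\theta-m)^2$ and the bound $Ee^{\lambda\zeta^2}\le e^{2\lambda}$ for $0\le\lambda\le\frac14$. This gives
$$\log\int e^{R^2/16}d\nu\le\tfrac18R(m)^2+\tfrac14\sum_jw_jv_j=O_P(J).\tag{8}$$
Put $r=\sqrt{J\log N}$, $K_u=\{R\le u\}$ and $\Theta_N=K_{2r}$. By (8), with probability tending to one,
$$\nu(K_r^c)\le e^{-r^2/20}.\tag{9}$$

On $K_{2r}$ we have
$$\sqrt N\rho\le4J^\delta\log N=o(r).\tag{10}$$
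Since $R(T\theta-\theta)\le\sqrt{2N}\rho$ and $T$ preserves $\rho$, it follows that $T^{-1}K_r\subset\Theta_N$ and $T\Theta_N\subset K_{3r}$.

### Comparison with the true posterior

Put $D(\eta)=\frac12\sum_iA\eta(X_i)^2-\frac N2\|A\eta\|^2$. Then
$$\ell(\theta)-\ell(0)=\ell^{\rm lin}(T\theta)+D(T\theta).\tag{11}$$
Let $\Delta_N=O_P(N^{-1/2})$ be the Kolmogorov distance between the empirical law of the $X_i$ and the uniform law. Set $\kappa=2J\Delta_N+J/N$. Integration by parts and $\|(A\eta)'\|\le\pi\|\eta\|$ give
$$|D(\eta)|\le\pi N\Delta_N\|A\eta\|\|\eta\|\le2J\Delta_NR(\eta)^2.\tag{12}$$
Moreover, $\kappa r^2=O_P(J^{\delta-1}\log N)=o_P(1)$.

Change variables in the first coordinate. By (11), the posterior law of $\eta=T\theta$ has $\nu$-density proportional to $\omega e^{-\mathcal E}$, where
$$\omega=\frac{\partial\theta_1}{\partial\eta_1}\in[\tfrac23,2],\qquad\mathcal E=D(\eta)+\tfrac J2(\theta_1^2-\eta_1^2).$$
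By (12) and $N\eta_1^2\le R(\eta)^2$, we have $\mathcal E\ge-\kappa R(\eta)^2$ everywhere. On the event $32\kappa\le1$, Jensen's inequality and (8) give
$$\int e^{-2\mathcal E}d\nu\le\Big(\int e^{R^2/16}d\nu\Big)^{32\kappa}=1+o_P(1).$$
For $\eta\in K_r$ we have $N\theta_1^2\le4r^2$, so $\mathcal E\le2\kappa r^2$. By (9), $\int e^{-\mathcal E}d\nu\ge1-o_P(1)$.

The normalised density therefore has $L^2(\nu)$-norm at most $3+o_P(1)$. So, with probability tending to one, every measurable $f$ satisfies
$$\int|f(T\theta)|\,d\mu\le4\|f\|_{L^2(\nu)}.\tag{13}$$

### The remaining hypotheses

**(H4).** Take $\epsilon_N=2\sqrt{C_0J/N}$ and let $\nu_0=\bigotimes_jN(0,v_j)$. Then
$$\log\frac{d\nu_0}{d\Pi_N}\le\frac12\sum_j\log\big(1+(J/j)^{2\alpha+2}\big)\le\frac J2\int_0^\infty\log(1+x^{-2\alpha-2})\,dx=CJ.$$
By Markov's inequality, the set $\{R^2\le2C_0J\}$ has $\nu_0$-mass at least $\frac12$. Its prior mass is thus at least $\frac12e^{-CJ}$. On this set,
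$$\|G(\theta)\|\le\|A\theta\|+\|\theta\|^2\le\sqrt{2C_0J/N}+2C_0J^\delta/\sqrt N\le\epsilon_N.$$

**(H5).** On $\Theta_N$ we have $\|\theta\|\le2rJ/\sqrt N\to0$. By (9) and (13), $\mu(\Theta_N^c)\le4e^{-r^2/40}$ with probability tending to one. Since $r^2\gg N\epsilon_N^2$, every $b$ is admissible.

**(H6).** By (11),
$$F(\theta)=q\xi_1-Nq\theta_1+\tfrac N2q^2+D(T\theta).$$
Use (10), (12), $\xi_1=O_P(\sqrt N)$ and $\sqrt N|\theta_1|\le2r$ to obtain
$$\sup_{\Theta_N}|F|=O_P(J^{1/2+\delta}\log^2N)=o_P(N\epsilon_N^2).$$
If $\chi$ has compact support, then $|q\theta_1|\lesssim\rho^2$, and the bound improves to $O_P(J^{2\delta}\log^2N)$. This is $o_P((N\epsilon_N^2)^a)$ once $\delta<a/2$.

**(H7).** Since $R(h)\le\sqrt2$, both $\Theta_N$ and $\Theta_N-th$ contain $K_r$. Now apply (9).

### Failure of the conclusions

For $j\le J$ we have $v_j\ge j^2/(2N)$. Hence
$$\bar\rho:=\int\rho\,d\nu=\sum_{j\ge2}(v_j+m_j^2)\gtrsim J^3/N=J^\delta/\sqrt N,$$
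$$\operatorname{Var}_\nu\rho=\sum_{j\ge2}(2v_j^2+4v_jm_j^2)\le4J^2\bar\rho/N\lesssim\bar\rho^2/J.$$
Also $E\int\Psi^2d\nu\le2s_N^2$ and $E\int\eta_1^2\,d\nu\le2/N$.

Both choices of $\psi$ have $\psi_1=1$, so $\Psi(\theta)=\Psi(\eta)+q(\theta)$. By (6),
$$|\Psi(\theta)-\bar\rho|\le|\Psi(\eta)|+|\eta_1|+|\rho(\eta)-\bar\rho|.$$
Applying (13) and (7), we obtain
$$\int\big|\Psi(\theta)/\bar\rho-1\big|\,d\mu=o_P(1).$$
Thus $\bar\Psi/\bar\rho\to1$ and, by Markov's inequality, $Q_N/\bar\rho\to0$, both in probability. So $I_N$ excludes the true value $0$ with probability tending to one. The second assertion of Theorem 1 follows because $\bar\rho\gg s_N\log N$. ∎

**Remark (the literal reading of (H5)).** Suppose that $\mu(\Theta_N)$ itself is required to be exponentially small. Replace $\Theta_N$ by its subset
$$\{uh+g:\ |u|\le r,\ \Psi(g)=0,\ R(g)\le c_N\},\qquad0<c_N\le1.$$
For fixed $N$ these sets decrease to a prior-null set as $c_N\downarrow0$, so a small enough $c_N$ meets the requirement. Under $\nu$, the variable $u=\Psi(\theta)/s_N$ is $N(W,1)$ and independent of $g=\theta-uh$. The ratio in (H7) is therefore $1+O_P(e^{-r^2/4})$. The other hypotheses are unaffected, so the statement is false under this reading too.

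## 5. Darcy flow

We work in the setting of Giordano and Nickl [6], on which [1] also relies. It has zero boundary values, a regular link function and integer prior regularity.

Let $\mathcal X=\mathcal Z$ and $f\in C^\infty(\bar{\mathcal Z})$. Let $\phi:\mathbb R\to(K_{\min},\infty)$ be a smooth bijection with $K_{\min}>0$, $\phi(0)=1$, $\phi'>0$ and all derivatives bounded. Write $L_a=\nabla\cdot(a\nabla\,\cdot)$, and let $G(\theta)$ solve $L_{\phi\circ\theta}u=f$ with $u=0$ on $\partial\mathcal Z$.

Let $\Pi_0$ be the cut-off Whittle–Matérn prior of integer order $\alpha$ from [6]. Its paths lie in $C^p$ for $p<\alpha-d/2$, and $\mathcal H$ embeds in $H_0^\alpha$. Set
$$\epsilon_N=N^{-(\alpha+1)/(2\alpha+2+d)},\qquad\tau_N=(\sqrt N\epsilon_N)^{-1}.$$
Assume $\theta_0\in\mathcal H$, and that $u_0=G(\theta_0)$ satisfies
$$\inf_{\mathcal Z}\big(\Delta u_0+\lambda|\nabla u_0|^2\big)>0\quad\text{for some }\lambda>0.\tag{14}$$
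Condition (14) follows from [1, Assumption 4.1].

**Theorem 3.** *Let $\alpha>2d+5$, and let $\psi\in L^2$ be such that $\Psi\not\equiv0$ on $\mathcal H$. If $b_N/s_N\to0$, then (C1)–(C3) hold. The condition $b_N/s_N\to0$ holds whenever $\theta_0\in\tilde H^2$.*

For comparison, condition (4.5) of [1, Theorem 4.3] already forces $\alpha>2d+5$. That theorem as printed also assumes $\theta_0\in\tilde H^\beta$ with $\beta>\alpha$.

*Proof.* Put $s=\lfloor d/2\rfloor+1$ and $p=s+d+4$, so that $p<\alpha-d/2$. Let $\Theta$ consist of the functions in $C^p(\bar{\mathcal Z})$ that vanish on the boundary. Besides standard Sobolev space facts, we use two published results.

- By [6, Theorem 4], for large $M$ the set $\Theta_N=\{\|\theta\|_{C^p}\le M,\ \|G(\theta)-u_0\|\le M\epsilon_N\}$ satisfies $\mu(\Theta_N^c)=O_P(e^{-N\epsilon_N^2})$.
- By elliptic regularity [4, Theorems 8.3, 8.12, 8.13], $L_a:H^{k+1}\cap H_0^1\to H^{k-1}$ is an isomorphism for $1\le k\le p$, uniformly over $a\ge K_{\min}$ bounded in $C^p$.

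The space $H^s$ is a Banach algebra on which $\theta\mapsto\phi\circ\theta$ is smooth. The operator $L_a$ is linear in $a$, and operator inversion is smooth. So $G:H^s\to H^s$ is smooth near $\theta_0$. The standing assumptions follow, and we verify (a).

*Stability.* For $k\in C^1(\bar{\mathcal Z})$ vanishing on the boundary, integration by parts gives
$$\int ke^{-\lambda u_0}\,\nabla\cdot(k\nabla u_0)=\tfrac12\int k^2e^{-\lambda u_0}\big(\Delta u_0+\lambda|\nabla u_0|^2\big).$$
By (14), $\|k\|\lesssim\|\nabla\cdot(k\nabla u_0)\|$.

Let $\theta\in\Theta_N$, $a=\phi\circ\theta$, $a_0=\phi\circ\theta_0$, $y=G(\theta)-u_0$ and $g=h/\tau_N$. Then
$$L_ay=-\nabla\cdot((a-a_0)\nabla u_0),\qquad L_{a_0}Ag=-\nabla\cdot(\phi'(\theta_0)g\nabla u_0).$$
By (1), $\|g\|_{\mathcal H}\le1$ and $\|Ag\|\le\epsilon_N$. So $y$ and $Ag$ are both $O(\epsilon_N)$ in $L^2$ and $O(1)$ in $H^{p+1}$. Interpolating to $H^2$, and using that $\phi'$ is bounded below on compact sets, we get
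$$\|\theta-\theta_0\|+\|g\|\lesssim\epsilon_N^{(p-1)/(p+1)}.$$
Interpolating again, between $L^2$ and $H^p$, gives
$$\|\theta-\theta_0\|_{H^s}+\|g\|_{H^s}\lesssim\delta_N:=\epsilon_N^{(p-1-s)/(p+1)}.$$
Here $\delta_N=o(N^{-1/4})$, because
$$\frac{\alpha+1}{2\alpha+2+d}\cdot\frac{p-1-s}{p+1}>\frac{2d+6}{5d+12}\cdot\frac{2d+6}{3d+12}>\frac14.$$

*Increments.* Put $z=G(\theta+th)-G(\theta)$, $\dot y=A(\theta-\theta_0)$ and $\dot z=tAh$. By Taylor's theorem, uniformly on $\Theta_N$,
$$\|y\|_{H^s}+\|z\|_{H^s}\lesssim\delta_N,\qquad\|y-\dot y\|_{H^s}\lesssim\delta_N^2,\qquad\|z-\dot z\|_{H^s}\lesssim\tau_N\delta_N^2.$$
Also $\|\dot z\|\le|t|/\sqrt N$, and so $\|y\|+\|z\|+\|\dot z\|\lesssim\epsilon_N$.

Define $S_1(v)=\sum_i\varepsilon_iv(X_i)$ and $S_2(v)=\sum_i(v(X_i)-Ev(X_i))$. Point evaluations are uniformly bounded in the Hilbert space $(H^s)^*$. Computing second moments shows that $S_1$ and $S_2$ have norm $O_P(\sqrt N)$ there. Expanding the squares,
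$$F(\theta+th)-F(\theta)=-S_1(z-\dot z)+S_2\big(yz+\tfrac12z^2\big)+N\langle y-\dot y,\dot z\rangle+N\big\langle y+\tfrac12(z+\dot z),\,z-\dot z\big\rangle.$$
Since $N\epsilon_N\tau_N=\sqrt N$, each term is $O_P(\sqrt N\delta_N^2)=o_P(1)$, uniformly on $\Theta_N$. So (a) holds and Theorem 2 applies.

Finally, if $\theta_0=\mathcal Cw$ with $w\in L^2$, then $b_N/s_N=\tau_N^{-2}\langle w,h\rangle=O(\delta_N/\tau_N)$. This tends to zero because $\tau_N\ge N^{-1/4}$. ∎
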